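# Isometries of Thompson's and Hilbert's metrics on arbitrary order unit spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the surjective isometries of Thompson's and Hilbert's metrics on cones of arbitrary dimension. For complete order unit spaces, every Thompson isometry between connected open subsets of the cones is the direct sum of a linear isomorphism and a gauge-reversing map. For all order unit spaces, every surjective Hilbert isometry is induced by a linear isomorphism or by a gauge-reversing map. This proves the infinite-dimensional form of de la Harpe's conjectures.

## 1. Introduction

Let $V$ be an order unit space with Archimedean cone $C$ and order unit $u$. Let $C^\circ$ be the interior of $C$ and $P(C^\circ)$ its set of rays. Put
$$M(x/y)=\inf\{\lambda>0:x\le\lambda y\}.$$
Thompson's metric on $C^\circ$ and Hilbert's metric on $P(C^\circ)$ are
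$$d_T(x,y)=\log\max\{M(x/y),M(y/x)\},\qquad d_H(x,y)=\log\big(M(x/y)M(y/x)\big).$$
The second includes the cross-ratio metric of every bounded open convex subset of a normed space. Throughout, $W$ is another order unit space, with cone $K$.

An *isomorphism* is a linear bijection $V\to W$ mapping $C$ onto $K$. The induced map of rays is a *collineation*. A bijection $g:C^\circ\to K^\circ$ is *gauge-preserving* if $M(gx/gy)=M(x/y)$, and *gauge-reversing* if $M(gx/gy)=M(y/x)$. The latter means that $g$ is homogeneous of degree $-1$ and that $g$ and $g^{-1}$ reverse order. Inversion in a unital JB-algebra is an example. The problem is whether these maps account for all isometries.

### Previous results

In finite dimensions, de la Harpe [dlH] made two conjectures: that Hilbert isometries other than collineations occur only for non-Lorentzian symmetric cones, and that the isometry group is transitive only if the collineation group is. Walsh [W1] proved both, and also classified the global Thompson isometries in finite dimensions.

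In infinite dimensions, classifications were known for special cones:

- for Hilbert's metric, $B(H)$ [Mo], strictly convex domains and spaces of continuous functions [LRW1], JBW-algebras [LRW2], JB-algebras [RW], and most recently vector lattices [KR];
- for Thompson's metric, strictly convex cones (see [NS, LRW1]), $C^*$-algebras [HM] and JB-algebras [LRW2].

Hatori [H] extended the JB-algebra results to isometries between connected open subsets.

Lemmens, Roelands and Wortel [LRW1, LRW2] asked whether Walsh's theorem on Hilbert isometries extends to general order unit spaces. Roelands and Tiersma [RT, Theorem 1.1] proved that a complete order unit space admits a gauge-reversing self-map if and only if it is a JB-algebra with cone of squares $C$. The introduction of [KR] describes [RT] as answering the question for complete spaces. The main theorems of [RT], however, assume a gauge-reversing map or a Thompson symmetry. Theorem B below obtains such a map from an arbitrary isometry that is not a collineation. I know of no earlier proof of this in infinite dimensions.

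### New results

**Theorem A.** *Let $V,W$ be complete. Let $U\subset C^\circ$ and $U'\subset K^\circ$ be nonempty and open, with $U$ connected, and let $f:U\to U'$ be a bijection preserving $d_T$. Then there are direct sum decompositions of ordered spaces $V=V_+\oplus V_-$ and $W=W_+\oplus W_-$, an isomorphism $L:V_+\to W_+$, and a gauge-reversing map $g$ between the open cones of $V_-$ and $W_-$, such that*
$$f(x_++x_-)=Lx_++g(x_-)\qquad(x_++x_-\in U).$$
*This formula gives the unique extension of $f$ to a surjective isometry $C^\circ\to K^\circ$.*

Summands may be zero. The local statement appears to be new in finite dimensions as well.

**Theorem B.** *Let $V,W$ be arbitrary order unit spaces. Every surjective Hilbert isometry $P(C^\circ)\to P(K^\circ)$ is induced by an isomorphism or by a gauge-reversing map.*

**Corollary C.** *Let $V,W$ be complete.*

1. *If their Hilbert geometries are isometric, or if two nonempty open subsets of $C^\circ$ and $K^\circ$ are Thompson isometric, then $V$ and $W$ are isomorphic.*
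2. *The gauge-reversing maps in Theorems A and B have the form $x\mapsto T(x^{-1})$, with $T$ an isomorphism and the inverse taken in a JB-algebra.*
3. *The isometry group of $P(C^\circ)$ equals the collineation group unless $V$ is a JB-algebra other than $\mathbb R$, $\mathbb R^2$ or a spin factor. In that case the collineations have index two.*
4. *If the isometry group of $P(C^\circ)$ is transitive, so is the collineation group.*

Only parts 2 and 3 use [RT]. We do not prove a local version of Theorem B.

### Method

Hatori [H], building on Mankiewicz [Ma] and Nica [N], uses a doubling argument with point reflections to show that a local isometry preserves midpoints. He then continues the isometry by products of reflections.

A general cone has no isometric reflections. However, affine reflections are nearly isometric at small scales, and a quantitative doubling argument suffices. We apply it once to prove differentiability and again, one order higher, to prove linearity. On the summand $V_-$ true reflections then appear, and we continue the map as in [H].

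Theorem B applies the resulting linearity statement to suitable subcones. We find these subcones through Busemann functions, following the strategy of [LW, W1]. The main new tool there is Lemma 7.

We regard elements of $V$ as continuous functions on the compact state space $S$. Pure states determine the order, and $M(x/y)=\max_S x/y$ is attained at a pure state.

## 2. A reflection lemma

Write $\Delta_hF(x)=F(x+h)+F(x-h)-2F(x)$. Estimates of the following kind go back to Gevirtz [Ge]; see also [Go].

**Lemma 1.** *Let $F:O\to O'$ be a bijection between subsets of normed spaces. Suppose that $F$ and $F^{-1}$ are $e^\varepsilon$-Lipschitz, where $0<\varepsilon\le1/4$. If $r=\|h\|$, $\bar B(x,4r)\subset O$ and $\bar B(Fx,8r)\subset O'$, then $\|\Delta_hF(x)\|\le60\varepsilon r$.*

*Proof.* Take $x=0$. Since $6e^\varepsilon\le8$, the reflection
$$\rho(p)=F^{-1}\big(F(h)+F(-h)-F(p)\big)$$
is defined on $\bar B(0,4r)$. The map $T=-\rho$ is $e^{2\varepsilon}$-Lipschitz and fixes $h$.

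Choose a power of two $N$ with $1/(4\varepsilon)<N\le1/(2\varepsilon)$. For $0\le k\le N$, the points $p_k=T^k(0)$ satisfy $\|p_k-h\|\le e^{2\varepsilon k}r\le er$. So they are defined and lie in $\bar B(0,4r)$.

Put $p_{-k}=-p_k$. As $\rho$ is an involution, $Tp_j=p_{j+1}$ for $-N\le j<N$. Hence, for $2k\le N$,
$$2\|p_k\|=\|T^kp_0-T^kp_{-2k}\|\le e^{2\varepsilon k}\|p_{2k}\|.$$
Iterating gives $N\|p_1\|\le e\|p_N\|\le4er$. Finally, $\Delta_hF(0)=F(\rho0)-F(0)$ has norm at most $e^\varepsilon\|p_1\|\le16e^{5/4}\varepsilon r\le60\varepsilon r$. ∎

## 3. Thompson isometries

In this section $V,W$ are complete and $f:U\to U'$ is a bijective Thompson isometry between open sets.

Put $\|v\|_x=\max_S|v|/x$. The closed Thompson ball $B_T(x,\delta)$ is the order interval $[e^{-\delta}x,e^\delta x]$. For $\delta\le1$ it contains the $\|\cdot\|_x$-ball of radius $\delta/2$ about $x$. Since $d_T(p,q)=\max_S|\log p-\log q|$, the mean value theorem gives
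$$e^{-\delta}\|p-q\|_x\le d_T(p,q)\le e^\delta\|p-q\|_x\qquad(p,q\in B_T(x,\delta)).\tag{1}$$
All $O$-estimates below are locally uniform in the base point.

**Lemma 2.** *The map $f$ is Fréchet differentiable. Its derivative $A_x$ is locally Lipschitz in $x$, and is a linear isometry of $(V,\|\cdot\|_x)$ onto $(W,\|\cdot\|_{fx})$.*

*Proof.* For small $\delta$, $f$ maps $B_T(x,\delta)$ onto $B_T(fx,\delta)$. By (1), Lemma 1 applies with $\delta=16\|h\|_x$ and $\varepsilon=2\delta$. It gives $\Delta_hf(x)=O(\|h\|^2)$.

Consecutive terms of the sequence $2^n(f(x+2^{-n}h)-f(x))$ therefore differ by $O(2^{-n}\|h\|^2)$. The sequence has a limit $A_xh$, and
$$f(x+h)=f(x)+A_xh+O(\|h\|^2).\tag{2}$$
Clearly $A_x(2h)=2A_xh$. The second difference centred at $x+2^{-n}(h+k)/2$ shows that $A_xh+A_xk=A_x(h+k)$. By (1), $\|A_xh\|_{fx}=\|h\|_x$. So $A_x$ is a linear isometry. It is onto because $f^{-1}$ is also differentiable.

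Computing $f(x+k+h)$ from (2) in two ways, with $\|h\|=\|k\|$, gives
$$\|A_{x+k}-A_x\|=O(\|k\|).\tag{3}$$
This completes the proof. ∎

Say that $f$ has *type* $\pm$ if, for every $x\in U$, the map $\pm A_x$ is an isomorphism sending $x$ to $f(x)$. Types multiply under composition and are preserved by taking inverses. By monotonicity and homogeneity, gauge-preserving maps have type $+$ and gauge-reversing maps have type $-$.

**Lemma 3.** *If $f$ has type $+$ and $U$ is connected, then $f$ is the restriction of an isomorphism.*

*Proof.* Let $y=f(x)$ and $p\in B_T(x,\delta)$. Since $A_pp=f(p)$, formula (2) at $p$ gives $A_px=y+O(\delta^2)$. Thus
$$e^{-c\delta^2}y\le A_px\le e^{c\delta^2}y$$
for a locally uniform constant $c>0$. The operators $A_p$ and $A_p^{-1}$ are positive. So they have norm at most $e^{c\delta^2}$ for the *fixed* norms $\|\cdot\|_x$ and $\|\cdot\|_y$.

Thompson balls are convex, so Lemma 1 now applies with $\varepsilon=c\delta^2$. It gives $\Delta_hf(x)=O(\|h\|^3)$. The proofs of (2) and (3) then yield $\|A_{x+k}-A_x\|=O(\|k\|^2)$. Hence $A_x$ is constant, and $f(x)=A_xx$. ∎

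**Lemma 4.** *If $f$ has type $-$ and $U$ is connected, then $\operatorname{Aut}(C)$ is transitive on $C^\circ$, and $f$ is the restriction of a gauge-reversing map.*

*Proof.* Fix $x_0\in U$. The map $\sigma_m=-A_m^{-1}f$ is a local point reflection at $m$, and
$$\sigma_m\sigma_{x_0}^{-1}=A_m^{-1}A_{x_0}=:T_m\in\operatorname{Aut}(C).$$
By (3), and by (2) at $m$,
$$\|T_m^{\pm1}-I\|=O(\|m-x_0\|),\qquad T_mx_0=2m-x_0+O(\|m-x_0\|^2).$$
For $x$ near $x_0$ and $m=(x+x_0)/2$, it follows that $\|T_m^{-1}x-x_0\|\le\frac12\|x-x_0\|$.

Iterate this step. The resulting products $T_{m_1}\cdots T_{m_n}$ and their inverses converge in norm, and the limit is an automorphism taking $x_0$ to $x$. So the orbit of $x_0$ contains a Thompson ball of one fixed radius about each of its points. It is therefore all of $C^\circ$.

Let $B\subset U$ be an open ball. The sets $TB$, for $T\in\operatorname{Aut}(C)$, cover $C^\circ$. By Lemma 3, each germ of type $-$ at a point of $TB$ is the germ of $LfT^{-1}$ for exactly one $L\in\operatorname{Aut}(K)$. These germs thus form a covering space of the convex set $C^\circ$. Hence $f$ extends to a map $g:C^\circ\to K^\circ$ that is locally of type $-$.

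Extend $f^{-1}$ in the same way. The two compositions are locally linear by Lemma 3, and equal the identity on open sets. So they are the identity everywhere. Finally, $Dg(x)x=-g(x)$ gives homogeneity of degree $-1$. Integration along segments shows that $g$ and $g^{-1}$ reverse order. ∎

**Proof of Theorem A.** The extreme points of the dual unit ball of $(V,\|\cdot\|_x)$ are the functionals $\pm\phi/\phi(x)$ with $\phi$ pure. By Lemma 2, each $x\in U$ gives a bijection $\psi\leftrightarrow\phi$ of pure states with
$$\frac{\psi\circ A_x}{\psi(fx)}=\epsilon\,\frac{\phi}{\phi(x)},\qquad\epsilon=\pm1.\tag{4}$$
The sign $\epsilon=\psi(A_xx)/\psi(fx)$ is continuous in $x$, so it depends only on $\psi$. By symmetry it also depends only on $\phi$.

Let $W_\pm$ be the common kernel of the pure states of sign $\mp$, and define $V_\pm$ likewise. Then $W_+\cap W_-=0$ and $\frac12(fx\pm A_xx)\in W_\pm$. So $W_+\oplus W_-$ contains $U'$ and equals $W$. Every pure state vanishes on one summand, so the cone splits too. The same holds for $V$.

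By (4), $\pm A_x$ restricts to an isomorphism $V_\pm\to W_\pm$ sending $x_\pm$ to $(fx)_\pm$. On a small ball, which is a product of balls, we therefore have $f=f_+\times f_-$ with $f_\pm$ of type $\pm$. By Lemmas 3 and 4, $f$ agrees near each point with a global isometry of the stated form.

Suppose two global surjective isometries $F_1,F_2$ agree on an open set. Then all signs of $F_2^{-1}F_1$ are positive, so it is linear by Lemma 3, and hence is the identity. This proves uniqueness. As $U$ is connected, it also shows that one global formula holds on all of $U$. ∎

Lemma 3 recovers the linearity theorem of Noll and Schäffer [NS], which we need in the following form. The *part* of a point $x$ in a convex cone $C_0$ is the set of $p$ such that $p-\delta x\in C_0$ and $x-\delta p\in C_0$ for some $\delta>0$.

**Corollary 5.** *Let $C_0\subset C$ and $K_0\subset K$ be convex cones. Let $g$ be a bijection from a part $P$ of $C_0$ onto a part of $K_0$. If $g$ is homogeneous of degree $1$ and is an order isomorphism for the orders of $C_0$ and $K_0$, then $g$ is linear.*

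*Proof.* A point of $P$ is an order unit for $\operatorname{span}P$. Its seminorm is a norm because $C_0\subset C$. The completion, with the closure of the cone, is a complete order unit space whose open cone is the $d_T$-completion of $P$. So $g$ extends to a gauge-preserving map between complete spaces, and Lemma 3 applies. ∎

## 4. Busemann functions of Hilbert's metric

Let $\mathcal U$ be the set of nonzero functions $a$ on $S$ that are pointwise infima of downward directed subsets of $C^\circ$. For $a,x\in\mathcal U$ put
$$R_a(x)=\sup_S a/x,$$
with $0/0=0$. Let $\mathcal F$ be the set of functions
$$\Phi_b(x)=\max_S x/b,$$
where $b\not\equiv\infty$ is the supremum of an upward directed subset of $C^\circ$.

Write $p>a$ for strict inequality everywhere on $S$. By compactness, $\{p\in C^\circ:p>a\}$ is downward directed with infimum $a$; we write $p\downarrow a$. Maxima commute with decreasing limits of upper semicontinuous functions on $S$. This gives the following facts.

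- As $p\downarrow a$, we have $M(p/x)\to R_a(x)$ for $x\in C^\circ$, and $\Phi(p)\to\Phi(a)$ for $\Phi\in\mathcal F$.
- For $x\in C^\circ$, $M(x/q)\to\Phi_b(x)$ along the family defining $b$.
- $R_a\le R_{a'}$ on $C^\circ$ if and only if $a\le a'$.
- $\mathcal U$ contains $C\setminus\{0\}$ and is closed under sums. If $z\in C$, $z\le a$ and $z\ne a$, then $a-z\in\mathcal U$.
- A decreasing function $R:C^\circ\to(0,\infty)$ of degree $-1$ equals some $R_a$ if $\{R<1\}$ is downward directed. An increasing function $\Phi:C^\circ\to(0,\infty)$ of degree $1$ lies in $\mathcal F$ if $\{\Phi<1\}$ is upward directed.

Every pure state $\phi$ lies in $\mathcal F$. Indeed, suppose that $\phi(q_1),\phi(q_2)<1$, but that no $q>q_1,q_2$ has $\phi(q)<1$. Separation from $C^\circ\times C^\circ$ gives positive functionals $\phi_1,\phi_2$, not both zero, with
$$(\phi_1+\phi_2)(q)\le\phi_1(q_1)+\phi_2(q_2)\quad\text{whenever }\phi(q)<1.$$
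Then $\phi_1+\phi_2$ is a multiple of $\phi$, and by purity so is each $\phi_i$. Letting $\phi(q)\uparrow1$ gives a contradiction.

A *flag* is a pair $(a,\Phi)\in\mathcal U\times\mathcal F$ with $\Phi(a)=0$. Put $H_y=e^{d_H(\cdot,y)}$. Call $H:C^\circ\to(0,\infty)$ a *Busemann function* if

- $H\le H(y)H_y$ for all $y$;
- $\inf H=0$;
- $H(y_i)H_{y_i}\to H$ pointwise for some net $(y_i)$.

This notion is purely metric. The next lemma is a version of Walsh's description of Busemann points [W2].

**Lemma 6.** *The Busemann functions are exactly the products $R_a\Phi$ with $(a,\Phi)$ a flag. The product determines both factors up to scalars.*

*Proof.* Let $H=R_a\Phi$ for a flag. Monotonicity and homogeneity give $H\le H(y)H_y$. Fix a finite set $E\subset C^\circ$ and $\varepsilon>0$. Choose $q\in C^\circ$ with $\Phi(q)\le1$ and $M(\cdot/q)\le(1+\varepsilon)\Phi$ on $E$. For any sufficiently small $\delta>0$, choose $p>a$ with $\Phi(p)\le\varepsilon\delta$ such that $y=p+\delta q$ satisfies $M(y/\cdot)\le(1+\varepsilon)R_a$ on $E$. Then
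$$H(y)\le(1+\varepsilon)\delta,\qquad H_y\le(1+\varepsilon)^2H/\delta\quad\text{on }E.$$
So $H$ is a Busemann function.

Conversely, let $H$ be a Busemann function. Normalize $M(y_i/u)=1$ and pass to a subnet along which $M(y_i/\cdot)$ converges pointwise. This gives $H=R\Phi$, with $R$ decreasing of degree $-1$ and $\Phi$ increasing of degree $1$. For *any* such factorization,
$$R(x)\le R(y_i)M(y_i/x),\qquad\Phi(x)\le\Phi(y_i)M(x/y_i).$$
The product of the right sides tends to $H(x)$. So each right side tends to its left side, which proves uniqueness.

If $R(p_1),R(p_2)<\theta<1$, then for large $i$ the point $p=R(y_i)y_i/\theta$ satisfies $p\le p_1,p_2$ and $R(p)=\theta$. Thus $R=R_a$ for some $a$. Similarly, the points $\theta y_i/\Phi(y_i)$ show that $\Phi\in\mathcal F$. Finally, $a\le R_a(x)x$ gives $\Phi(a)\le\inf H=0$. ∎

**Lemma 7.** *Let $H_i=R_{a_i}\Phi_i$, for $i=1,2$, be Busemann functions. Then $\log(H_2/H_1)$ is $1$-Lipschitz for $d_H$ if and only if $a_1,a_2$ are proportional or $\Phi_1,\Phi_2$ are proportional.*

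*Proof.* Sufficiency follows from monotonicity and homogeneity of the two remaining factors.

For necessity, put $G=H_2/H_1$. It is defined at each $x\in\mathcal U$ with $\inf x>0$, and $G(p)\to G(x)$ as $p\downarrow x$. We claim that for such $x,x'$,
$$x\le x'\le\lambda x\quad\Longrightarrow\quad G(x')\le\lambda G(x).\tag{5}$$
Given $p_0>x$ and $p_0'>x'$, use directedness to choose alternately $p'_k,p_k\in C^\circ$ with
$$x'<p_k'\le p_0',\ \lambda p_{k-1},\qquad x<p_k\le p_0,\ p_k'.$$
Their averages over $1\le k\le n$ satisfy $\bar p\le\bar p'\le\lambda\bar p+\lambda p_0/n$. So $d_H(\bar p,\bar p')\le\log\lambda+O(1/n)$, while $x<\bar p\le p_0$ and $x'<\bar p'\le p_0'$. Letting $n\to\infty$, and then $p_0\downarrow x$ and $p_0'\downarrow x'$, proves (5).

First apply (5) to $x\in C^\circ$ and $x'=x+ta_1$, with $\lambda=1+tR_{a_1}(x)$. Since $H_1(x')=H_1(x)/\lambda$, we get
$$H_2(x)\ge H_2(x+ta_1)\ge\frac{\max a_2}{\max(x+ta_1)}\;t\,\Phi_2(a_1).$$
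Let $t\to\infty$ and use $\inf H_2=0$. This gives $\Phi_2(a_1)=0$. By symmetry, $\Phi_1(a_2)=0$.

Now suppose that neither pair is proportional. Let $r_-<r_+$ be the infimum and supremum of $r=a_1/(a_1+a_2)$ on $\{a_1+a_2>0\}$. Put
$$\gamma_\pm=\frac{1+r_\pm}{2-r_\pm},\qquad\lambda=\frac{\gamma_+}{\gamma_-}>1,\qquad\alpha=a_1+2a_2,\qquad\alpha'=\frac{2a_1+a_2}{\gamma_-}.$$
The ratios $\alpha'/\alpha$, $a_i/\alpha$ and $a_i/\alpha'$ are monotone functions of $r$. Evaluating them at $r_\pm$ gives
$$\alpha\le\alpha'\le\lambda\alpha,\qquad R_{a_1}(\alpha')=R_{a_1}(\alpha)/\lambda,\qquad R_{a_2}(\alpha')=R_{a_2}(\alpha).$$

The function $\Phi_2/\Phi_1$ is nonconstant and has degree $0$. Subdividing a segment and rescaling, we find $\beta\le\beta'\le\lambda\beta$ in $C^\circ$ with $(\Phi_2/\Phi_1)(\beta')>(\Phi_2/\Phi_1)(\beta)$. Both $\Phi_i$ vanish at $\alpha$ and $\alpha'$, so
$$\lim_{\varepsilon\downarrow0}\frac{G(\alpha'+\varepsilon\beta')}{G(\alpha+\varepsilon\beta)}=\lambda\,\frac{(\Phi_2/\Phi_1)(\beta')}{(\Phi_2/\Phi_1)(\beta)}>\lambda.$$
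This contradicts (5). ∎

## 5. Proof of Theorem B

Let $f:P(C^\circ)\to P(K^\circ)$ be a surjective isometry. A *lift* is a map $g:C^\circ\to K^\circ$ that induces $f$ and is homogeneous of degree $1$ or $-1$. Lifts are bijective.

### 5.1. The flag graph

Form the bipartite graph whose edges are the flags and whose vertices are the functions $R_a$ and $\Phi$ occurring in flags, all taken up to scalars. By Lemmas 6 and 7, $f$ induces a bijection between the edges for $C$ and those for $K$. Two edges meet if and only if their images meet. We now argue as in Whitney's theorem on line graphs.

**Lemma 8.** *Each component $\kappa$ is carried onto a component $\kappa'$, and there is a lift $g$ such that composition with $g$ is a graph isomorphism $\kappa'\to\kappa$. If $\kappa$ is a single edge, $g$ can be chosen of degree $1$.*

*Moreover, let $z\in C$ with $R_z\in\kappa$, and let $x\in C^\circ$. Then $g(x+z)\ge g(x)$ if $g$ has degree $1$, and $g(x+z)\le g(x)$ if $g$ has degree $-1$.*

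*Proof.* Call a pair of distinct meeting edges *straight* if their common vertex is of the same kind as the common vertex of their images. Call it *crossed* otherwise.

Suppose $e'$ and $e''$ both meet $e$. If they meet it at the same vertex, so do their images, since a bipartite graph has no triangles. If they meet it at different vertices, they are disjoint, so their images meet the image of $e$ at different vertices. It follows that the pairs in $\kappa$ are all straight or all crossed. We treat a single edge as straight.

For an edge of $\kappa$, write $R_a\Phi=(R_{a'}\Phi')\circ f$. Define a lift by $\Phi'\circ g=\Phi$ in the straight case, and by $R_{a'}\circ g=\Phi$ in the crossed case. The other two factors then correspond as well. Meeting edges give proportional lifts, so one lift serves for all of $\kappa$.

For the last assertion put $\lambda=1+R_z(x)$. Then $d_H(x,x+z)\le\log\lambda$ and $R_z(x)=\lambda R_z(x+z)$. In degree $1$ we have $R_z=R_{a'}\circ g$, which forces $M(g(x+z)/gx)\ge\lambda$. Hence $M(gx/g(x+z))\le1$. In degree $-1$ we have $R_z=\Phi'\circ g$, and the two gauges exchange roles. ∎

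### 5.2. Passing to ultrapowers

Let $\omega$ be a free ultrafilter on $\mathbb N$. The norm ultrapower $V_\omega$ is a complete order unit space, whose cone consists of the classes of bounded sequences in $C$. Its gauge is $M(x/y)=\lim_\omega M(x_j/y_j)$. So its Hilbert geometry is the metric ultrapower of $P(C^\circ)$, and $f$ induces a surjective isometry $f_\omega$.

A linear or gauge-reversing lift of $f_\omega$ restricts to such a lift of $f$. We may therefore assume that $V$ and $W$ are ultrapowers. They then have the following property.

**(S)** *If $(a,\Phi_1)$ and $(a,\Phi_2)$ are flags and $x_1,x_2\in C^\circ$, then some $z\in C\setminus\{0\}$ satisfies $\Phi_i(z)=0$ and $R_z(x_i)=R_a(x_i)$ for $i=1,2$.*

To see this, choose a decreasing sequence $p_n>a$ with $\Phi_i(p_n)\to0$ and $M(p_n/x_i)\to R_a(x_i)$. Take positive representatives $(p_{n,j})_j$ and $(x_{i,j})_j$. Let $E_n\in\omega$ be the set of $j\ge n$ such that
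$$p_{n,j}\le p_{m,j}+u/n\quad(m\le n),\qquad|M(p_{n,j}/x_{i,j})-M(p_n/x_i)|\le1/n\quad(i=1,2).$$
Put $z_j=p_{n,j}$ for the largest $n$ with $j\in E_n$, and $z_j=0$ if there is none. The class $z$ satisfies $0\le z\le p_n$ for all $n$, and $M(z/x_i)=R_a(x_i)$. This proves (S).

### 5.3. First case: a component with at least two edges has a lift of degree $-1$

Let $\kappa,\kappa',g$ be as in Lemma 8, with $g$ of degree $-1$. We show that $g$ is gauge-reversing.

After replacing $f$ by $f^{-1}$ if necessary, some vertex $R_a$ of $\kappa$ has two neighbours. By (S), we may take $a=z\in C$. The vertex $\Psi=R_z\circ g^{-1}$ of $\kappa'$ also has two neighbours. Choose two points at which the ratio of these neighbours takes different values, and apply (S) to each neighbour. This gives non-proportional $w_1,w_2\in K$ with $\Psi(w_i)=0$.

Fix any $y=gx\in K^\circ$, and scale $w_i$ so that $R_{w_i}(y)=1$. The function
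$$\Phi_*=\inf_{t>0}M\big(\cdot/(x+tz)\big)$$
lies in $\mathcal F$ and satisfies $\Phi_*(z)=0$ and $\Phi_*(x)=1$. Hence $\Phi_*=R_\alpha\circ g$, where $\Psi(\alpha)=0$ and $\alpha\le y$.

The function $R_{w_i}\circ g\in\mathcal F$ vanishes at $z$, so it equals $1$ at every point $x+tz$. It is therefore at most $\Phi_*$. Thus
$$w_i\le\alpha\le y.$$
At least one $w\in\{w_1,w_2\}$ differs from $\alpha$. Choose a pure state $\psi$ with $\psi(w)=\psi(y)$. Then
$$(\alpha-w,\Psi),\qquad(\alpha-w,\psi),\qquad(y-w,\psi)$$
are flags. So both $R_w$ and $R_{y-w}$ belong to $\kappa'$.

Apply the last assertion of Lemma 8 to $g^{-1}$, first with $w$ and then with $y-w$. We obtain $g^{-1}(y'+y)\le g^{-1}(y')$ for all $y,y'\in K^\circ$. By homogeneity,
$$M(g^{-1}y_1/g^{-1}y_2)\le M(y_2/y_1).$$
Multiplying this by the same inequality with $y_1,y_2$ exchanged gives an equality, since $f$ is an isometry. So both inequalities are equalities, and $g$ is gauge-reversing.

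### 5.4. Second case: every component has a lift of degree $1$

**Step 1: pure states correspond.** Let a pure state $\phi$ be a vertex of $\kappa$, with lift $g$, and write $\phi\circ g^{-1}=\Phi_b$. The set where $b$ is minimal is a closed face of the state space, so it contains a pure state $\psi$. Since $\psi\le b(\psi)\Phi_b$, we have $\psi\in\kappa'$. Hence $\psi\circ g=\Phi_{b_0}\le b(\psi)\phi$ for some $b_0$.

Any state at which $b_0$ is finite is dominated by a multiple of $\phi$, and so equals $\phi$. Thus $\psi\circ g$ is a multiple of $\phi$. Lemma 8 now gives
$$g(x+z)-g(x)\in K\cap\ker\psi\qquad(x\in C^\circ,\ z\in C\cap\ker\phi).\tag{6}$$

**Step 2: two lifts agree on a subcone.** Take two distinct rays in $C^\circ$. Their span meets $C$ in a cone with two boundary rays. Choose pure states $\phi_1,\phi_2$ vanishing on the respective boundary rays. Let $g_i$ be the lift for the component of $\phi_i$, and let $\psi_i=\phi_i\circ g_i^{-1}$, a multiple of a pure state. Put
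$$F_i=C\cap\ker\phi_i,\qquad C_0=F_1+F_2,\qquad K_0=(K\cap\ker\psi_1)+(K\cap\ker\psi_2).$$
We claim that the scalar $g_1x/g_2x$ is constant on $C_0\cap C^\circ$.

For any two flags,
$$\inf_{C^\circ}\,(R_{a_1}\Phi_1)(R_{a_2}\Phi_2)=\Phi_2(a_1)\,\Phi_1(a_2).\tag{7}$$
The lower bound is the product of $\Phi_2(a_1)\le R_{a_1}\Phi_2$ and $\Phi_1(a_2)\le R_{a_2}\Phi_1$. The upper bound follows by evaluating at $p\downarrow a_1+a_2$.

Let $x=z_1+z_2\in C^\circ$ with $z_i\in F_i$. Then $R_{z_i}(x)=1$, and the infimum (7) for the flags $(z_i,\phi_i)$ is attained at $x$. Write $R_{z_i}=R_{\zeta_i}\circ g_i$. The infimum for the image flags $(\zeta_i,\psi_i)$ is attained at $g_1x$, so both lower bounds are equalities there. Hence
$$\psi_2(g_1x)=\psi_2(\zeta_1),\qquad\text{while}\qquad\psi_2(g_2x)=\phi_2(z_1).$$
So $g_1x/g_2x$ depends only on $z_1$. By symmetry it also depends only on $z_2$. It is therefore unchanged when we add an element of $C_0$ to $x$. Comparing $x$ and $x'$ with $x+x'$ proves the claim.

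**Step 3: segments go to segments.** Rescale so that $g_1=g_2=:g$ on $C_0\cap C^\circ$. By (6),
$$g(x+z)-g(x)\in K_0\qquad(x\in C_0\cap C^\circ,\ z\in C_0).$$
Taking $z=x$ shows that $g(x)\in K_0$. The same arguments apply to $f^{-1}$ and $\psi_1,\psi_2$. So $g$ is a homogeneous bijection $C_0\cap C^\circ\to K_0\cap K^\circ$, and it is an order isomorphism for the orders of $C_0$ and $K_0$.

The two given rays lie in one part of $C_0$, and $g$ is linear on that part by Corollary 5. Hence $f$ maps the segment between them onto a segment.

**Step 4: conclusion.** We use [LRW1, Theorem 3.4]: for order unit spaces with strictly positive states, a Hilbert isometric embedding that maps segments to segments is induced by a linear map $T$ with $Tx\ge0\iff x\ge0$.

Apply this to the span of $u,x,y$, for $x,y\in C^\circ$, and to a separable subspace of $W$ containing the image. Both have strictly positive states, being separable. It follows that $f$ preserves the product $M(x/y)M(y/u)M(u/x)$.

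Fix a point $gu$ on the image of the ray of $u$, and define a lift by $M(gx/gu)=M(x/u)$. Since $f$ is an isometry, $M(gu/gx)=M(u/x)$. Invariance of the product above gives $M(gx/gy)=M(x/y)$. So $g$ is gauge-preserving, and it is linear by Lemma 3. This proves Theorem B. ∎

## 6. Proof of Corollary C

Let $g$ be a gauge-reversing map between complete spaces. It has type $-$, so $-Dg(u)$ is an isomorphism. Together with Theorems A and B, this proves part 1. Part 4 follows from Theorem B and the transitivity in Lemma 4.

The map $(-Dg(u))^{-1}\circ g$ is a gauge-reversing self-map. By [RT, Theorem 1.1], its domain is the open cone of a JB-algebra. Then $x\mapsto g(x^{-1})$ is gauge-preserving, hence linear. This proves part 2.

Thus every Hilbert isometry is a collineation, or a collineation composed with JB-inversion. Inversion is itself a collineation exactly for $\mathbb R$, $\mathbb R^2$ and the spin factors ([RW, Theorem 5.3]; see also [H]). This proves part 3. ∎

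## References

[dlH] P. de la Harpe, *On Hilbert's metric for simplices*, in Geometric Group Theory, Vol. 1, London Math. Soc. Lecture Note Ser. 181 (1993), 97–119.

[Ge] J. Gevirtz, *Injectivity in Banach spaces and the Mazur–Ulam theorem on isometries*, Trans. Amer. Math. Soc. 274 (1982), 307–318.

[Go] R. Górak, *Perturbations of isometries between Banach spaces*, arXiv:1105.0854.

[H] O. Hatori, *Local-to-global isometries on bounded symmetric domains and JB-cones via generalized gyrovector spaces*, arXiv:2609.13620.

[HM] O. Hatori and L. Molnár, *Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C\*-algebras*, J. Math. Anal. Appl. 409 (2014), 158–167.

[KR] M. Kandić and M. Roelands, *Isometries for Hilbert's metric on vector lattices of continuous functions*, arXiv:2611.20046.

[LRW1] B. Lemmens, M. Roelands and M. Wortel, *Isometries of infinite dimensional Hilbert geometries*, J. Topol. Anal. 10 (2018); numbering as in arXiv:1405.4147.

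[LRW2] B. Lemmens, M. Roelands and M. Wortel, *Hilbert and Thompson isometries on cones in JB-algebras*, Math. Z. 292 (2019), 1511–1547.

[LW] B. Lemmens and C. Walsh, *Isometries of polyhedral Hilbert geometries*, J. Topol. Anal. 3 (2011), 213–241.

[Ma] P. Mankiewicz, *On extension of isometries in normed linear spaces*, Bull. Acad. Polon. Sci. 20 (1972), 367–371.

[Mo] L. Molnár, *Thompson isometries of the space of invertible positive operators*, Proc. Amer. Math. Soc. 137 (2009), 3849–3859.

[N] B. Nica, *The Mazur–Ulam theorem*, Expo. Math. 30 (2012), 397–398.

[NS] W. Noll and J. J. Schäffer, *Orders, gauge, and distance in faceless linear cones*, Arch. Rational Mech. Anal. 66 (1977); Part II by J. J. Schäffer, ibid. 67 (1978).

[RT] M. Roelands and S. Tiersma, *An order-theoretic characterization of JB-algebras*, arXiv:2507.09526.

[RW] M. Roelands and M. Wortel, *Hilbert isometries and maximal deviation preserving maps on JB-algebras*, Adv. Math. 352 (2019), 836–861.

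[W1] C. Walsh, *Gauge-reversing maps on cones, and Hilbert and Thompson isometries*, Geom. Topol. 22 (2018), 55–104.

[W2] C. Walsh, *Hilbert and Thompson geometries isometric to infinite-dimensional Banach spaces*, Ann. Inst. Fourier 68 (2018); arXiv:1610.07508.
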